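# Optimal estimation of the initial weights of edge-reinforced random walks on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent trajectories of length $T$ are needed to estimate the initial weights of a linearly edge-reinforced random walk, a question raised by Ding and Anantharam. The graph is finite and arbitrary, the starting point is not a leaf, $T\ge3$, and the weights lie in a fixed interval. For relative error $\varepsilon$ on all edges and confidence $1-\delta$, the answer is $\varepsilon^{-2}\max_j\log(j/\delta)/q_{(j)}$, where $q_{(j)}$ is the $j$-th smallest of the probabilities that a trajectory crosses a given edge. Our upper and lower bounds match up to constants depending only on the interval. The optimal estimator solves a linear system of martingale equations. On boxes of $\mathbb Z^D$, $D\ge3$, we deduce that the number of steps to be observed is almost linear in the volume for large weights, and exponential in the side for small weights.

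## 1. Introduction

The linearly edge-reinforced random walk (ERRW) describes a walker who prefers the routes already taken. It was introduced by Coppersmith and Diaconis [3] and is defined as follows. Each edge $e$ of a graph $G=(V,E)$ carries an initial weight $a_e>0$, and the walk $(X_t)$ starts from a vertex $o$. Let $e_t=\{X_t,X_{t+1}\}$, and let $N_t(e)$ be the number of times $r<t$ with $e_r=e$. For every edge $e$ incident to $X_t$,

$$
\mathbb P_a(e_t=e\mid X_0,\dots,X_t)=\frac{a_e+N_t(e)}{\sum_{f\ni X_t}\big(a_f+N_t(f)\big)}.\tag{1.1}
$$

The ratios of the weights describe the initial preferences of the walker, while their size sets the strength of the memory.

On a finite graph, the ERRW is a mixture of reversible Markov chains [3, 4, 12], which Diaconis and Rolles [5] used for Bayesian inference. Pemantle [14] found a phase transition on trees. Localization for small weights is due to Sabot and Tarrès [15] and to Angel, Crawford and Kozma [2]. Transience on $\mathbb Z^D$, $D\ge3$, for large weights is due to Disertori, Sabot and Tarrès [8].

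The estimation of $a$ was taken up by Ding and Anantharam [6], see also [7] for related information-theoretic questions. They observe $K$ independent trajectories of length $T$, with weights in a fixed interval. They ask how many samples are sufficient, and how many are necessary, to recover every weight up to a relative error $\varepsilon$ [6, Section 1.2]. By perturbing a single edge, they show that one trajectory is not enough, even an infinite one. They also give sufficient conditions for a moment estimator, which first reconstructs the random environment of each trajectory and therefore needs long trajectories. To our knowledge, no matching bounds were known.

This paper answers both questions up to constant factors, for each graph and each length $T\ge3$. The sample complexity depends on the graph and on $T$ only through the probabilities of crossing the edges at least once. There is no additional loss in the degrees, the diameter or the number of vertices. No trajectory needs to explore the graph: on the complete graph, trajectories of three steps minimize the order of the total number of observed steps.

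We do not estimate the environment. Instead, we multiply (1.1) by its denominator, which gives martingale estimating equations in the sense of Godambe [11] that are linear in the unknowns. (Reinforced transition probabilities were also used for inference, in independent environments, by Adelman and Enriquez [1].) Steps along new edges express each weight in terms of the total weight at an endpoint. Steps along old edges express each total in terms of the neighbouring weights. As the reinforcement is a known quantity, the second relation strictly contracts relative errors. Hence errors do not accumulate across the graph.

Section 2 sets up the model and recalls known facts on its environment. The estimator and the main results are in Section 3. Sections 4 to 6 deal with the martingales, the amount of usable data and the stability of the linear system. The main results are proved in Section 7, with two auxiliary arguments left to the appendices.

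## 2. Model

### 2.1. Edge-reinforced random walk

The graph $G$ is finite, connected and simple. Denote by $d_v$ the degree of $v$ and by $\Delta$ the maximal degree. Set

$$
s_v=\sum_{e\ni v}a_e,\qquad n_t=\sum_{e\ni X_t}N_t(e).
$$

The denominator in (1.1) is thus $s_{X_t}+n_t$. If $t$ is the time of the $(j+1)$-th visit to $v$, then

$$
n_t=2j+\mathbf 1_{\{v\neq o\}}.\tag{2.1}
$$

### 2.2. Observations

We know $G$ and $o$, and we observe $K$ independent copies of $(X_0,\dots,X_T)$. We fix $0<\alpha<\beta<\infty$ and make the following assumptions.

**(HW)** The vector $a$ belongs to $\Theta=[\alpha,\beta]^E$.

**(HO)** One has $d_o\ge2$ and $T\ge3$.

The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\beta$ and may change from line to line. The symbol $\asymp$ means equality up to such constants.

**Remark 2.1.** The condition $T\ge3$ cannot be dropped: on a star started from its centre, two steps only reveal the ratios of the weights. If $o$ is a leaf and $|E|\ge2$, the first step is deterministic. The problem then reduces to a walk of length $T-1$ started from the neighbour of $o$, with one weight increased by $1$.

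The key quantities are the crossing probabilities

$$
q_e=q_e(a)=\mathbb P_a\big(N_T(e)\ge1\big).
$$

Let $q_{(1)}\le\dots\le q_{(|E|)}$ be their increasing rearrangement. For $0<\delta\le1/8$, define

$$
\mathcal K(a)=\max_{1\le j\le|E|}\frac{\log(j/\delta)}{q_{(j)}(a)}\in(0,\infty].
$$

Finally, let $\ell=1+\max_e\operatorname{dist}(o,e)$, where the distance to an edge is the distance to its nearer endpoint. This is the smallest $T$ for which all the $q_e$ are positive.

### 2.3. Results on the random environment

There exist random conductances $(\omega_e)$, unique in law up to a common factor, such that, given $\omega$, the walk is the Markov chain that leaves $v$ along $e$ with probability $\omega_e/\omega_v$. Here $\omega_v=\sum_{f\ni v}\omega_f$. The four more precise facts below are needed only for Theorem 3.5.

**(E1)** ([15], as stated in [8, Theorems 2 and 3].) Let the $W_e$ be independent with law $\mathrm{Gamma}(a_e,1)$. Given $W$, let $u\in\mathbb R^V$, with $u_o=0$, have density

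$$
g_W(u)=(2\pi)^{-\frac{|V|-1}2}\exp\Big(-\sum_vu_v-\sum_{vw\in E}W_{vw}\big(\cosh(u_v-u_w)-1\big)\Big)\Big(\sum_{\mathcal T}\prod_{vw\in\mathcal T}W_{vw}e^{u_v+u_w}\Big)^{1/2},
$$

where $\mathcal T$ runs over spanning trees. This is a probability density for every positive $W$ and every choice of the root. One may take $\omega_{vw}=W_{vw}e^{u_v+u_w}$.

**(E2)** ([14].) On a tree, the transition vectors at distinct vertices are independent and Dirichlet distributed. The parameter of an edge $e$ is $(a_e+1)/2$ if $e$ leads towards $o$, and $a_e/2$ otherwise.

**(E3)** ([2, Theorem 2].) If all the weights equal the same number, small enough in terms of $\Delta$, then $\mathbb E[(\omega_e/\omega_o)^{1/5}]\le2\Delta\exp(-\operatorname{dist}(o,e))$ for every edge $e$.

**(E4)** ([8, Theorem 4].) Let $G$ be the box $\{-L,\dots,L\}^D$, with $D\ge3$ and $o=0$. If $\alpha$ is large enough in terms of $D$, then $\mathbb E[\cosh^3u_v]\le2$ for all $L$ and $v$.

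## 3. Estimation of the weights

### 3.1. Definition of the estimator

Let $\mathcal C_t$ be the set of edges incident to $X_t$ that have been crossed before time $t$. Set $\nu_t=\mathbf 1_{\{e_t\notin\mathcal C_t\}}$. We say that a time $t<T$ is *early at $v$* if

$$
X_t=v,\qquad n_t\le\max(2,d_v/2),\qquad|\mathcal C_t|<d_v.
$$

At such a time $d_v\ge2$. Treating the cases $d_v\le3$ and $d_v\ge4$ separately, we get

$$
|\mathcal C_t|\le n_t\le d_v,\qquad d_v-|\mathcal C_t|\ge d_v/3.\tag{3.1}
$$

By (2.1), the condition on $n_t$ holds exactly during the first $m_v$ visits to $v$, where $m_v=\max(1,\lfloor(d_v+2)/4\rfloor)$ for $v\ne o$ and $m_o=1+\max(1,\lfloor d_o/4\rfloor)$. In particular,

$$
d_v/5\le m_v\le d_v,\qquad m_o-1\ge d_o/7.\tag{3.2}
$$

Among the pairs $(k,t)$ such that $t$ is early at $v$ in the $k$-th trajectory, we distinguish two sets:

- for $e\ni v$, the set $I(v,e)$ of pairs with $N_t(e)=0$;
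- the set $J(v)$ of pairs with $n_t\ge1$.

In sums over these sets, the index $k$ is omitted. Define

$$
Y(v,e)=|I(v,e)|/d_v,\qquad Y(v)=|J(v)|/d_v.
$$

For each edge $e$, let $v(e)$ be an endpoint maximizing $Y(v,e)$, and let $U=\{v(e):e\in E\}$. Consider the following linear system in the unknowns $(x_e)_{e\in E}$ and $(y_v)_{v\in U}$:

$$
\sum_{I(v(e),e)}\Big[(y_{v(e)}+n_t)\mathbf 1_{\{e_t=e\}}-x_e\Big]=0,\qquad e\in E,\tag{3.3}
$$

$$
\sum_{J(v)}\frac1{n_t}\Big[(y_v+n_t)(1-\nu_t)-n_t-\sum_{f\in\mathcal C_t}x_f\Big]=0,\qquad v\in U.\tag{3.4}
$$

We set $\widehat a=x$ if the system has a unique solution, and $\widehat a=(1,\dots,1)$ otherwise.

**Remark 3.1.** The estimator has no tuning parameter and does not use $\alpha$ or $\beta$. The unknown $y_v$ stands for $s_v$, but we do not impose $y_v=\sum_{e\ni v}x_e$. On the event studied in Section 6, solving (3.4) for $y$ and (3.3) for $x$ in turn converges geometrically. Once the coefficients are formed, each round costs $O(|E|)$ operations.

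### 3.2. Main results

We measure the error by $\operatorname{err}(x,a)=\max_e|x_e/a_e-1|$. For small errors this is equivalent to the criterion of [6]. We begin with the upper bound.

**Theorem 3.2.** *Under (HW) and (HO), for all $K\ge1$ and $0<\varepsilon\le1$,*

$$
\mathbb P_a\big(\operatorname{err}(\widehat a,a)>\varepsilon\big)\le18\sum_{e\in E}\exp\big(-c\,\varepsilon^2Kq_e(a)\big).\tag{3.5}
$$

*In particular, this probability is at most $\delta$ whenever $K\ge C\varepsilon^{-2}\mathcal K(a)$.*

The lower bound holds around every point of $\Theta$. From now on, $0<\varepsilon\le(\beta-\alpha)/(4(\beta+\alpha))$. An estimator $\widetilde a$ is called *accurate at $a$* if $\mathbb P_a(\operatorname{err}(\widetilde a,a)>\varepsilon)\le\delta$.

**Theorem 3.3.** *Assume (HW) and (HO). There are vectors $a^e\in\Theta$, $e\in E$, with $a^e$ differing from $a$ only on the edge $e$, that have the following property. If some estimator is accurate at $a$ and at every $a^e$, then*

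$$
K\ge c\,\varepsilon^{-2}\mathcal K(a).
$$

Let $K^*(T)$ be the smallest $K$ for which some estimator is accurate on the whole of $\Theta$. The two theorems immediately determine its order.

**Corollary 3.4.** *Under (HO), one has $K^*(T)\asymp\varepsilon^{-2}\sup_{a\in\Theta}\mathcal K(a)$.*

### 3.3. Results on explicit graphs

Set $K_0=\varepsilon^{-2}\log(|E|/\delta)$. Let $S^*=\min_{T\ge3}TK^*(T)$ be the smallest total number of steps that must be observed.

**Theorem 3.5.** *Assume (HO).*

1. *On every graph, $K^*(T)\ge cK_0\max(1,|E|/T)$. Moreover,*

$$
K^*(T)\le CK_0\Big(\frac{\beta\Delta+1}{\alpha}\Big)^{\ell}\ \text{ if }T\ge\ell,\qquad K^*(T)\le CK_0\ \text{ if }T\ge|E|\,|V|^2e^{C\ell}.
$$

2. *On every tree, $K^*(T)\ge c\,\varepsilon^{-2}T^{-1/4}e^{c\ell}$.*
3. *On the complete graph, $S^*\asymp K_0|E|$, and $T=3$ achieves this order.*
4. *Let $G=\{-L,\dots,L\}^D$, with $D\ge3$ and $o=0$, and let the constants depend also on $D$. There are $0<\alpha_0(D)<\alpha_1(D)$ such that*

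$$
S^*\asymp K_0L^D\ \text{ if }\alpha\ge\alpha_1,\qquad c\,\varepsilon^{-2}e^{L}\le S^*\le K_0e^{CL}\ \text{ if }\alpha\le\alpha_0.
$$

Thus, on any graph, of order $K_0$ long trajectories are necessary and sufficient. An exponential dependence on $\ell$ cannot be avoided in general. For instance, on a family of trees and for fixed $\varepsilon$ and $\delta$, polynomially many steps suffice if and only if $\ell=O(\log|V|)$.

## 4. Martingale approach

### 4.1. Martingale property

Set $A_t=\sum_{f\in\mathcal C_t}a_f$. When $X_t=v$, the conditional probability of taking a new edge is

$$
p_t=\frac{s_v-A_t}{s_v+n_t}.
$$

At an early time, (3.1) gives

$$
s_v+n_t\le(\beta+1)d_v,\qquad A_t\le\beta n_t,\qquad p_t\ge p_*:=\frac{\alpha}{3(\beta+1)}.\tag{4.1}
$$

For $v\in V$ and $e\ni v$, define

$$
\begin{aligned}
M(v,e)&=\frac1{d_v}\sum_{I(v,e)}\Big[(s_v+n_t)\mathbf 1_{\{e_t=e\}}-a_e\Big],\\
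M(v)&=\frac1{d_v}\sum_{J(v)}\frac1{n_t}\Big[(s_v+n_t)(1-\nu_t)-n_t-A_t\Big],\\
M'(v)&=\frac1{d_v}\sum_{J(v)}(\nu_t-p_t).
\end{aligned}
$$

We use the filtration that reveals the trajectories one after the other, one step at a time. Whether $(k,t)$ belongs to $I(v,e)$ or $J(v)$ is known before the step $e_t$ of the $k$-th trajectory is revealed.

**Proposition 4.1.** *Let $B=(\beta+1)^2$. In each of these three sums, the terms, including the factor $1/d_v$, are martingale differences. They are bounded by $B$ in absolute value and have conditional variance at most $B/d_v$.*

**Proof.** By (1.1), the terms are centred indicators multiplied by $(s_v+n_t)/d_v$, by $(s_v+n_t)/(n_td_v)$ and by $1/d_v$, respectively. These factors are at most $\beta+1$. The conditional variances are at most

$$
\frac{(s_v+n_t)a_e}{d_v^2},\qquad\frac{(s_v+n_t)(A_t+n_t)}{n_t^2d_v^2},\qquad\frac1{d_v^2},
$$

and each of these is at most $B/d_v$ by (4.1). $\square$

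### 4.2. Deviation inequality

We use the exponential supermartingale method, see Freedman [10]. The normalization is kept random, which will allow for the data-driven choice of $v(e)$.

**Lemma 4.2.** *Let $(M,Y)$ be one of the pairs $(M(v,e),Y(v,e))$, $(M(v),Y(v))$ and $(M'(v),Y(v))$. For $0<\eta\le1$ and $z>0$,*

$$
\mathbb P_a\big(|M|>\eta Y,\ Y\ge z\big)\le2\exp\Big(-\frac{\eta^2z}{4B}\Big).
$$

**Proof.** Let $\lambda=\eta/(2B)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, every term $\xi$ of $M$ satisfies $\mathbb E[e^{\pm\lambda\xi}\mid\text{past}]\le\exp(\lambda^2B/d_v)$. There are $d_vY$ terms, selected predictably. Hence

$$
\mathbb E\exp(\pm\lambda M-\lambda^2BY)\le1.
$$

On the event considered, $\lambda|M|-\lambda^2BY\ge\eta^2z/(4B)$, and Markov's inequality applies. $\square$

## 5. Number of early times

We now show that keeping only early times costs a constant factor. Throughout this section we consider a single trajectory, so that $K=1$.

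### 5.1. Edges

**Lemma 5.1.** *For every edge $e$, one has $\max_{v\in e}\mathbb E\,Y(v,e)\ge c\,q_e$.*

**Proof.** Fix $v\in e$. Let $O_j$ be the probability that the $(j+1)$-th visit to $v$ takes place at a time $t<T$ with $N_t(e)=0$. This sequence is non-increasing. For $j<m_v$ such a visit is early, so that

$$
\mathbb E\,Y(v,e)=\frac1{d_v}\sum_{j<m_v}O_j.
$$

The probability that $e$ is first crossed from $v$ at the $(j+1)$-th visit, at a time $t<T$, is at most $O_j\beta/(\alpha d_v)$. The probability that this happens for some $j\ge m_v$ is at most $O_{m_v}$. By (3.2),

$$
O_{m_v}\le\frac1{m_v}\sum_{j<m_v}O_j\le5\,\mathbb E\,Y(v,e).
$$

Summing over the two endpoints gives $q_e\le(5+\beta/\alpha)\sum_{v\in e}\mathbb E\,Y(v,e)$. $\square$

### 5.2. The root

If $v\ne o$, then $I(v,e)\subset J(v)$, so that $Y(v)\ge Y(v,e)$. This fails at the root, where time $0$ does not belong to $J(o)$. We therefore have to count returns.

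**Lemma 5.2.** *Under (HO), one has $\mathbb E\,Y(o)\ge c\,q_{(1)}$.*

**Proof.** Let $\rho$ be the number of times $1\le t\le T-1$ with $X_t=o$. We first prove that

$$
\mathbb E\min(\rho,d_o)\ge c\,d_o\,q_{(1)}.\tag{5.1}
$$

Fix a neighbour $w$ of $o$. Let $Z_w$ be the minimum of $d_w$ and the number of visits to $w$ at times $t\le T-2$. Let $\Gamma_w$ be the event that the walk jumps to $o$ at one of its first $Z_w$ visits to $w$. At each of these visits $n_t\le2d_w$, so the conditional probability of this jump is at least $\alpha/((\beta+2)d_w)$.

Let $Z'_w$ count these visits up to and including the first such jump, with $Z'_w=Z_w$ if there is none. Then

$$
\mathbb P(\Gamma_w)\ge\frac{\alpha\,\mathbb EZ'_w}{(\beta+2)d_w},\qquad Z_w\le Z'_w+d_w\mathbf 1_{\Gamma_w}.
$$

Consequently,

$$
\mathbb EZ_w\le Cd_w\,\mathbb P(\Gamma_w).\tag{5.2}
$$

The number of distinct edges at $w$ crossed by time $T$ is at most $d_w$. It is also at most twice the number of visits to $w$ up to time $T$. Taking expectations, we obtain

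$$
d_w\,q_{(1)}\le2(\mathbb EZ_w+\pi_w),\qquad\pi_w=\mathbb P(X_{T-1}=w)+\mathbb P(X_T=w).
$$

As $\sum_w\pi_w\le2$, at least half of the neighbours of $o$ satisfy $\pi_w\le4/d_o$. Besides, $T\ge3$ implies $\mathbb EZ_w\ge\mathbb P(X_1=w)\ge\alpha/(\beta d_o)$. For these neighbours we thus have $d_wq_{(1)}\le C\,\mathbb EZ_w$, and (5.2) gives $\mathbb P(\Gamma_w)\ge c\,q_{(1)}$. Since $\sum_w\mathbf 1_{\Gamma_w}\le\min(\rho,d_o)$, this proves (5.1).

If $d_o\ge3$, the condition $|\mathcal C_t|<d_o$ is automatic during the first $m_o$ visits. Then $|J(o)|=\min(\rho,m_o-1)\ge\min(\rho,d_o)/7$ by (3.2).

If $d_o=2$, the first return, when it occurs before time $T$, is early provided it uses the edge $e_0$. Lemma A.1 then gives $\mathbb E|J(o)|\ge\mathbb P(\rho\ge1)/3\ge\mathbb E\min(\rho,2)/6$.

In both cases the result follows from (5.1). $\square$

## 6. Stability of the linear system

The next statement is deterministic. It is the reason why the size of the graph does not enter our constants.

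**Proposition 6.1.** *There are $\eta_0\in(0,1]$ and $C_0$, depending only on $\alpha$ and $\beta$, with the following property. Let $0<\eta\le\eta_0$. Suppose that for every edge $e$, with $v=v(e)$, the numbers $Y(v,e)$ and $Y(v)$ are positive and*

$$
|M(v,e)|\le\eta Y(v,e),\qquad|M(v)|\le\eta Y(v),\qquad|M'(v)|\le\eta Y(v).\tag{6.1}
$$

*Then (3.3)–(3.4) has a unique solution, and $\operatorname{err}(\widehat a,a)\le C_0\eta$.*

**Proof.** We change unknowns to $\bar x_e=x_e/a_e-1$ and $\bar y_v=y_v/s_v-1$.

Fix $e$, and write $v=v(e)$ and $I=I(v,e)$. Let $F_e$ be the number of pairs in $I$ with $e_t=e$. Equation (3.3) becomes

$$
\bar x_e=\lambda_e\bar y_v+r_e,\qquad\lambda_e=\frac{s_vF_e}{a_e|I|},\qquad r_e=\frac{d_vM(v,e)}{a_e|I|}.
$$

The definition of $M(v,e)$ shows that $s_vF_e\le a_e|I|+d_vM(v,e)$. Hence, by (6.1),

$$
0\le\lambda_e\le1+\eta/\alpha,\qquad|r_e|\le\eta/\alpha.\tag{6.2}
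$$

Now fix $v\in U$, write $J=J(v)$, and set

$$
R_v=\sum_J\frac{1-\nu_t}{n_t},\qquad H_v=\sum_J\frac{A_t}{n_t}.
$$

Equation (3.4) becomes

$$
s_vR_v\,\bar y_v=\sum_J\frac1{n_t}\sum_{f\in\mathcal C_t}a_f\bar x_f-d_vM(v).\tag{6.3}
$$

The coefficients of the $\bar x_f$ are non-negative, and their sum is $H_v\le\beta|J|$. Expanding $M(v)$, we find the identity

$$
s_vR_v=H_v+\sum_J\nu_t+d_vM(v).
$$

By (4.1) and the bound on $M'(v)$, we have $\sum_J\nu_t\ge(p_*-\eta)|J|$. If $\eta\le p_*/4$, it follows that

$$
s_vR_v\ge H_v+p_*|J|/2.
$$

We may therefore divide (6.3) by $s_vR_v$. This gives $\bar y_v=\sum_f\mu_{vf}\bar x_f+r_v$, where $\mu_{vf}\ge0$ and

$$
\sum_f\mu_{vf}\le\kappa:=\frac{\beta}{\beta+p_*/2}<1,\qquad|r_v|\le\frac{2\eta}{p_*}.\tag{6.4}
$$

Choose $\eta_0\le p_*/4$ such that $(1+\eta_0/\alpha)\kappa\le(1+\kappa)/2$. After eliminating $\bar y$, the system reads $\bar x=\Phi\bar x+r$. By (6.2) and (6.4), the matrix $\Phi$ has norm at most $(1+\kappa)/2$ on $\ell^\infty(E)$, and $\|r\|_\infty\le C\eta$. There is thus a unique solution, and it satisfies $\|\bar x\|_\infty\le2C\eta/(1-\kappa)$. $\square$

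## 7. Proof of the main results

### 7.1. Upper bound

**Proof of Theorem 3.2.** We may assume $q_{(1)}>0$, as (3.5) is trivial otherwise. Let $\eta=\min(\eta_0,\varepsilon/C_0)$, so that $\eta\ge c\varepsilon$. Let $c_1$ be a constant for which Lemmas 5.1 and 5.2 both hold, and set

$$
z_e=c_1Kq_e/2,\qquad z_o=c_1Kq_{(1)}/2.
$$

By (3.2), each of the variables $Y(v,e)$ and $Y(o)$ is a sum of $K$ independent variables with values in $[0,1]$. Chernoff's bound yields

$$
\mathbb P_a\Big(\max_{v\in e}Y(v,e)<z_e\Big)\le e^{-z_e/4},\qquad\mathbb P_a\big(Y(o)<z_o\big)\le e^{-z_o/4}.
$$

For each edge $e$ and each of its two endpoints $v$, apply Lemma 4.2 with $z=z_e$ to $M(v,e)$, $M(v)$ and $M'(v)$. Apply it also with $z=z_o$ to $M(o)$ and $M'(o)$. Since $z_o=\min_ez_e$, the union of all these exceptional events has probability at most

$$
13\sum_ee^{-\eta^2z_e/(4B)}+5e^{-\eta^2z_o/(4B)}\le18\sum_ee^{-c\varepsilon^2Kq_e}.
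$$

Outside this union, fix $e$ and let $v=v(e)$. The choice of $v(e)$ gives $Y(v,e)\ge z_e$. If $v\ne o$, then $Y(v)\ge Y(v,e)\ge z_e$. If $v=o$, then $Y(v)\ge z_o$. In both cases (6.1) holds, and Proposition 6.1 proves (3.5).

Finally, if $c\varepsilon^2K\ge3\mathcal K(a)$, the right-hand side of (3.5) is at most $18\sum_j(\delta/j)^3\le22\delta^3\le\delta$. $\square$

### 7.2. Lower bound

As in [6], we perturb a single edge. The divergence computed there concerns the whole environment. Here we need a bound for finite trajectories that is proportional to $q_e$.

**Lemma 7.1.** *Let $a,a'\in\Theta$ differ only on $e$, with $a'_e\le2a_e$. The Kullback–Leibler divergence between the corresponding laws of $(X_0,\dots,X_T)$ satisfies*

$$
\mathrm{KL}(a'\,\|\,a)\le C(a'_e-a_e)^2q_e(a).
$$

**Proof.** The conditional laws of a step differ only when $X_t\in e$. At such a time, let $w=a_e+N_t(e)$ and $w'=a'_e+N_t(e)$. Let $b$ be the total current weight of the other edges at $X_t$. If $b=0$, the two laws agree. Otherwise they agree conditionally on $e_t\ne e$. Their divergence is then that of two Bernoulli laws with parameters $p'=w'/(w'+b)$ and $p=w/(w+b)$. It is at most

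$$
\frac{(p'-p)^2}{p(1-p)}=\frac{b(w'-w)^2}{w(w'+b)^2}\le p'\,\frac{(a'_e-a_e)^2}{(\alpha+N_t(e))^2}.
$$

Since $p'$ is the conditional probability of crossing $e$ under $a'$, the chain rule gives

$$
\mathrm{KL}(a'\,\|\,a)\le(a'_e-a_e)^2\,\mathbb E_{a'}\sum_{0\le i<N_T(e)}\frac1{(\alpha+i)^2}\le C(a'_e-a_e)^2q_e(a').
$$

It remains to show that $q_e(a')\le2q_e(a)$. Consider the ERRW on $G$ deprived of $e$. It is well defined because $d_o\ge2$, and its law does not involve $a_e$. Let $b_t>0$ be the total current weight at its position at time $t$. Comparing the probabilities of the paths that avoid $e$, we get

$$
1-q_e=\mathbb E^{G\setminus e}\prod_{t<T,\ X_t\in e}\Big(1+\frac{a_e}{b_t}\Big)^{-1}.
$$

As a function of $a_e$, the product is non-increasing and log-convex, and it equals $1$ at $0$. Thus $q_e$ is non-decreasing and concave in $a_e$, and vanishes at $0$. The claim follows. $\square$

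**Proof of Theorem 3.3.** We use the classical reduction to multiple testing, see [16, Chapter 2]. Define $a^e$ by multiplying $a_e$ by $1+3\varepsilon$ if the result is at most $\beta$, and by $1-3\varepsilon$ otherwise. The restriction on $\varepsilon$ ensures that $a^e\in\Theta$.

Let $\widetilde a$ be accurate at $a$ and at every $a^e$, and set $\Omega_e=\{\operatorname{err}(\widetilde a,a^e)\le\varepsilon\}$. Since $\varepsilon<1/4$,

$$
(1+3\varepsilon)(1-\varepsilon)>1+\varepsilon,\qquad(1-3\varepsilon)(1+\varepsilon)<1-\varepsilon.
$$

The events $\Omega_e$ are therefore pairwise disjoint, and disjoint from $\{\operatorname{err}(\widetilde a,a)\le\varepsilon\}$. Hence $\sum_e\mathbb P_a(\Omega_e)\le\delta$.

Fix $j$. Among the $j$ edges with the smallest crossing probabilities, some edge $e$ satisfies $\mathbb P_a(\Omega_e)\le\delta/j$. On the other hand, $\mathbb P_{a^e}(\Omega_e)\ge1-\delta$. The data processing inequality and $\delta\le1/8$ give

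$$
K\cdot\mathrm{KL}(a^e\,\|\,a)\ge(1-\delta)\log(j/\delta)-\log2\ge\tfrac12\log(j/\delta).
$$

By Lemma 7.1, the left-hand side is at most $CK\varepsilon^2q_{(j)}(a)$. Maximizing over $j$ completes the proof. $\square$

### 7.3. Explicit graphs

**Proof of Theorem 3.5.** A trajectory crosses at most $T$ edges, so $\sum_eq_e\le T$. For $j=\lceil|E|/2\rceil$, this gives $q_{(j)}\le\min(1,2T/|E|)$. Consequently,

$$
c\max(1,|E|/T)\log(|E|/\delta)\le\mathcal K(a)\le\frac{\log(|E|/\delta)}{q_{(1)}}.
$$

We also have $\mathcal K(a)\ge1/q_{(1)}$. We now combine these bounds with Corollary 3.4 and Proposition B.2.

Assertion 1 follows from parts (a) and (b) of that proposition, and assertion 2 from part (c). Assertion 3 is the case $\ell=2$, $T=3$ of assertion 1.

For assertion 4 with large $\alpha$, use part (d) with $T\asymp L^D\asymp|E|$, together with the lower bound of assertion 1. With small $\alpha$, the lower bound comes from part (e). The upper bound comes from assertion 1 with $T=\ell=DL$ and $\Delta=2D$. $\square$

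## Appendix A. Root of degree two

**Lemma A.1.** *Assume $d_o=2$. The probability that the first return to $o$ occurs before time $T$ and uses the edge $e_0$ is at least one third of the probability of returning before time $T$.*

**Proof.** We condition on $\omega$. Let $w_1,w_2$ be the neighbours of $o$, and let $Q$ be the transition matrix restricted to $V\setminus\{o\}$. It is a self-adjoint contraction for the scalar product $\langle f,g\rangle=\sum_v\omega_vf(v)g(v)$.

Set $\varphi_i=(\omega_{ow_i}/\omega_{w_i})\mathbf 1_{\{w_i\}}$. The probability of leaving through $w_i$ and first returning at time $t+2$ through $w_j$ is $\langle\varphi_i,Q^t\varphi_j\rangle/\omega_o$. For $t\in\{2k,2k+1\}$,

$$
2\langle\varphi_1,Q^t\varphi_2\rangle\le2\|Q^k\varphi_1\|\,\|Q^k\varphi_2\|\le\langle\varphi_1,Q^{2k}\varphi_1\rangle+\langle\varphi_2,Q^{2k}\varphi_2\rangle.
$$

We sum over $t\le T-3$. Each $k$ is used at most twice, and $2k\le t$. Hence a first return before time $T$ is at most twice as likely to use the other edge as to use $e_0$. $\square$

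## Appendix B. Crossing probabilities

Let $\sigma_e=\min\{t:N_t(e)\ge1\}$ and $\omega(E)=\sum_f\omega_f$. Denote by $\mathcal R(o,v)$ the effective resistance for the conductances $\omega$. We use the commute time identity and Thomson's principle, see [13, Chapter 2].

**Lemma B.1.** *For every edge $e$, every $v\in e$ and every $0<\gamma\le1$,*

$$
q_e\le(2T)^\gamma\,\mathbb E\big[(\omega_e/\omega_o)^\gamma\big],\qquad\mathbb E[\sigma_e\mid\omega]\le2\omega(E)\big(\mathcal R(o,v)+1/\omega_e\big).
$$

**Proof.** By reversibility, $\mathbb P(X_t=v\mid\omega)\le\omega_v/\omega_o$. Hence $\mathbb P(\sigma_e\le T\mid\omega)\le\min(1,2T\omega_e/\omega_o)$, which gives the first bound.

The mean hitting time of $v$ is at most the commute time $2\omega(E)\mathcal R(o,v)$. By Kac's formula, the mean time between two crossings of $e$ from $v$ is $2\omega(E)/\omega_e$. This bounds the mean time needed to cross $e$ when starting from $v$. $\square$

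In part (b) below, the conductances are controlled through the density in (E1). This is also the approach of [6], and the two integral bounds we use are of the type introduced in [9].

**Proposition B.2.** *Assume (HW).*

*(a) If $T\ge\ell$, then $q_{(1)}\ge(\alpha/(\beta\Delta+1))^\ell$.*

*(b) If $T\ge|E|\,|V|^2e^{C\ell}$, then $q_{(1)}\ge1/4$.*

*(c) On a tree, $q_{(1)}\le CT^{1/4}e^{-c\ell}$.*

*On the box of Theorem 3.5, with constants depending also on $D$:*

*(d) If $\alpha\ge\alpha_1(D)$ and $T\ge CL^D$, then $q_{(1)}\ge1/4$.*

*(e) If $\alpha\le\alpha_0(D)$ and all the weights equal $\alpha$, then $q_{(1)}\le CT^{1/5}e^{-L}$.*

**Proof.** For an edge $e$, let $f_1,\dots,f_r=e$ be a geodesic from $o$ to the nearer endpoint of $e$, followed by $e$. Then $r\le\ell$.

(a) Each step along this path leaves a vertex visited for the first time. It therefore has conditional probability at least $\alpha/(\beta\Delta+1)$.

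(b) The substitution $u\mapsto u-u_v$ transforms $e^{u_v}g_W(u)$ into the density rooted at $v$. Hence $\mathbb Ee^{u_v}=1$.

Next, fix an edge $f=vw$ and set $\nabla_f=|u_v-u_w|$. Let $W'$ be obtained from $W$ by halving $W_f$. The sum over spanning trees changes by a factor of at most $2$, so

$$
g_W\exp\big(W_f(\cosh\nabla_f-1)/2\big)\le\sqrt2\,g_{W'}.
$$

Integrating and using Jensen's inequality, we get $\mathbb E[\cosh\nabla_f\mid W]\le1+1/W_f$. As $\nabla_f\le\log(2\cosh\nabla_f)$, it follows that $\mathbb E\nabla_f\le\mathbb E\log(2+2/W_f)\le C$.

Set $\Xi=\sum_{i\le r}(2\nabla_{f_i}+|\log W_{f_i}|)$. Then $\mathbb E\Xi\le C\ell$, and $1/\omega_{f_i}\le e^\Xi$ for all $i$. By Markov's inequality, with probability at least $1/2$ we have simultaneously

$$
\sum_fW_f\le6\beta|E|,\qquad\sum_ve^{u_v}\le6|V|,\qquad\Xi\le6C\ell.
$$

On this event, $\omega(E)\le216\beta|E||V|^2$. Bounding the resistance by that of the path, Lemma B.1 gives $\mathbb E[\sigma_e\mid\omega]\le T/2$, provided the constant in (b) is large enough. A last use of Markov's inequality yields $q_e\ge1/4$.

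(c) Choose $e$ with $r=\ell$, and write $h_i=a_{f_i}/2$. By (E2), the ratios $\omega_{f_{i+1}}/\omega_{f_i}$ are independent. The $i$-th one is a ratio of independent gamma variables with shapes $h_{i+1}$ and $h_i+1/2$. Therefore

$$
\mathbb E\big[(\omega_e/\omega_{f_1})^{1/4}\big]=\prod_{i<\ell}\frac{\Gamma(h_{i+1}+\frac14)}{\Gamma(h_{i+1})}\,\frac{\Gamma(h_i+\frac14)}{\Gamma(h_i+\frac12)}\le C\prod_{1<i<\ell}\frac{\Gamma(h_i+\frac14)^2}{\Gamma(h_i)\,\Gamma(h_i+\frac12)}.
$$

By strict log-convexity of $\Gamma$ and compactness of $[\alpha,\beta]$, each factor of the last product is at most $e^{-c}$. Since $\omega_o\ge\omega_{f_1}$, Lemma B.1 with $\gamma=1/4$ gives the result.

(d) Take $\alpha_1\ge4$ large enough for (E4). The third moments of $W_f^{\pm1}$ and $e^{\pm u_v}$ are then bounded. Hölder's inequality gives $\mathbb E\omega_f\le C$ and $\mathbb E\omega_f^{-1}\le C$ for all $f$.

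Fix $v\in e$. We build a unit flow $\theta$ from $o$ to $v$ by averaging, over a uniform vertex $z$ of the box, lattice paths in the box that stay within bounded distance of the segments $[o,z]$ and $[z,v]$. The proportion of vertices $z$ for which $[v,z]$ passes near an edge at distance $k$ from $v$ is at most $C(1+k)^{1-D}$, and likewise for $o$. Thus

$$
|\theta_f|\le C(1+\operatorname{dist}(o,f))^{1-D}+C(1+\operatorname{dist}(v,f))^{1-D}.
$$

Since $D\ge3$, we have $\sum_f\theta_f^2\le C$. Thomson's principle then gives $\mathbb E\,\mathcal R(o,v)\le C$. Hence, with probability at least $1/2$, both $\omega(E)\le CL^D$ and $\mathcal R(o,v)+1/\omega_e\le C$ hold. We conclude as in (b).

(e) The box contains an edge at distance at least $L$ from $o$. Apply (E3) and Lemma B.1 to this edge, with $\gamma=1/5$. $\square$
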